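\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\d}{\mathrm d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Reg}{\mathcal R}
\newcommand{\cc}{\mathsf c}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Rm}{Rm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A lower bound for the one-loop parameter of complete quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
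The one-loop deformation of a $c$-map space depends on a real parameter $c$ and has a singularity at finite distance when $c<0$. Instanton corrections, which break the Heisenberg symmetry to a lattice, are expected to remove it. We prove that no correction can do so once $c$ is sufficiently negative. Every quaternionic K\"ahler metric that is invariant under the lattice and asymptotic to a $c$-map metric has a well-defined one-loop parameter. If the metric extends to a complete one, this parameter is bounded below by a constant depending only on the lattice and on an arbitrarily small piece of the special K\"ahler base. In dimension four, we obtain such a bound for every complex hyperbolic nilmanifold cusp of a complete quaternionic K\"ahler manifold, without assumptions on the curvature, volume or topology of the manifold.

\emph{Keywords: quaternionic K\"ahler manifolds, $c$-map, one-loop deformation, instanton corrections, cusps, completeness.}

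\emph{MSC classification: 53C26, 53C23.}
\end{abstract}

\tableofcontents

\section{Introduction}

Many complete quaternionic K\"ahler manifolds of negative scalar curvature are known, but all known examples of finite volume are locally symmetric (see \cite{CRT,Fine}). The main candidates for further examples are the hypermultiplet moduli spaces of string theory. Only an asymptotic region of these spaces is understood. There the metric is approximated by the $c$-map metric $g^0$ \cite{FS} and, more accurately, by its one-loop deformation $g^c$ \cite{AMTV,RSV,ACDM}. For the type IIA string on a Calabi--Yau threefold, $c$ is a fixed negative multiple of the Euler characteristic.

The sign of $c$ is decisive. For $c\geq0$, the deformation produces large families of complete metrics \cite{CDS}. For $c<0$, it has a singularity at finite distance. In dimension four this is a curvature singularity, and Cort\'es, Saha and Thung deduce that the metric has no complete extension \cite[\S6]{CST}.

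The exact metric, however, should differ from $g^c$ by instanton corrections. These are invariant only under a lattice $\Lambda$ in the Heisenberg group $N$ which acts on $g^c$. Corrections by mutually local D-instantons have been constructed \cite{AB,CT}, and in the four-dimensional case they were found not to remove the singularity \cite{AB}. It is expected that five-brane instantons do \cite{APP}, but their effect on the metric is not known in closed form. This raises a purely geometric question: can \emph{any} correction turn $g^c$, $c<0$, into a complete metric?

To make this precise, fix a small ball $B$ in a projective special K\"ahler manifold of real dimension $2n-2$, where $n\geq1$. By a \emph{correction} we mean any $\Lambda$-invariant quaternionic K\"ahler structure on $(\rho_1,\infty)\times B\times N$ which is asymptotic to $g^0$ as $\rho\to\infty$. We assume no rate of convergence and no bound on $\rho_1$, so the instanton amplitudes may be arbitrarily large. We show that every correction has a canonical one-loop parameter $c$ (Proposition~\ref{prop:c}). It has the expected value whenever the correction differs from $g^c$ by $o(\rho^{-1})$. Our first main result answers the question negatively for all sufficiently negative $c$.

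\begin{mainthm}\label{thm:1}
There is a constant $C=C(B,\Lambda)$ with the following property. If a correction is isomorphic to an open subset of a complete quaternionic K\"ahler manifold, then its one-loop parameter satisfies $c\geq-C$.
\end{mainthm}

There is no corresponding upper bound in general, by the examples of \cite{CDS}. The proof also shows that completeness controls the size of the corrections. Above a level that depends only on $B$, $\Lambda$ and $|c|$, the metric is uniformly close to $g^c$ (Theorem~\ref{thm:uniform}).

One may instead try to complete the quotient by $\Lambda$. This allows many more possibilities, since $\Lambda$ need not survive in the fundamental group of the completion. In dimension four, where $g^0$ is the complex hyperbolic metric, we exclude all of them.

\begin{mainthm}\label{thm:2}
For every lattice $\Lambda$ in the three-dimensional Heisenberg group there is a constant $C=C(\Lambda)$ with the following property. If a complete quaternionic K\"ahler four-manifold has an end asymptotic to the cusp $\Lambda\backslash\C H^2$, then the one-loop parameter of that end satisfies $c\geq-C$.
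\end{mainthm}

Dimension four corresponds to rigid Calabi--Yau threefolds, for which $-c$ is proportional to $h^{1,1}$ and $\Lambda$ is determined by the intermediate Jacobian. In physical terms, Theorem~\ref{thm:2} says that the hypermultiplet moduli space can be a complete manifold only if $h^{1,1}$ is bounded in terms of that Jacobian. We are not aware of an earlier restriction on $c$ that allows arbitrary corrections. Complete four-dimensional examples with cusps and a circle symmetry are constructed in \cite{LL}, and work of Cheeger and Tian on the asymptotics of Einstein cusps is announced in \cite{Lott}.

Our constants come from compactness arguments and are not explicit. We do not treat singular completions or small negative values of $c$, and the existence of new examples of finite volume remains open.

Both proofs rest on a conservation law. That Heisenberg symmetry allows only the one-loop deformation is known from \cite{AMTV,RSV}. We give a pointwise version of this statement, in which $c$ is an algebraic expression in moment maps. Replacing the elements of $\Lambda$ by interpolating vector fields, as in \cite{GV}, we find that this expression is almost constant for any correction. This transports information from infinity to a region where $c/\rho$ is no longer small. There we obtain a contradiction from the theory of Ricci limit spaces. In dimension four we also use a Kaluza--Klein metric to unwrap short loops, together with the obstruction to bubbling found by Biquard \cite{Biq} and Fine \cite{Fine}.

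Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:heis} treats exact Heisenberg symmetry. The one-loop parameter of a correction is defined in Section~\ref{sec:param}. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:complete} and~\ref{sec:four}, respectively.

\section{One-loop deformed \texorpdfstring{$c$}{c}-map spaces and their corrections}\label{sec:prelim}

\subsection{Moment maps}

All quaternionic K\"ahler manifolds $(M^{4n},g,\Q)$ are connected and have reduced scalar curvature $-1$. For $n=1$, we mean an anti-self-dual Einstein manifold of scalar curvature $-12$, with $\Q=\Lambda^+$. These structures are real analytic.

A local frame $J_1,J_2,J_3=J_1J_2$ identifies $\Q$ with $\R^3$. We put $\omega_j=g(J_j\cdot,\cdot)$, $\omega=(\omega_1,\omega_2,\omega_3)$ and $\omega_+=\omega_2+i\omega_3$. The connection on $\Q$ has the form $\d+a\times$, where
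\begin{equation}\label{eq:structure}
 \d a^1+a^2\wedge a^3=\omega_1\quad\text{and cyclically.}
\end{equation}
For a vector field $X$, we write the $\Q$-component of $\nabla X$ as $\frac12\sum_j\mu_{X,j}J_j$. If $X$ and $X'$ preserve $g$ and $\Q$, then the identity $\nabla_Y\nabla X=R(Y,X)$ gives
\begin{equation}\label{eq:moment}
 \nabla\mu_X=\omega(\cdot,X),\qquad
 \omega(X,X')=\mu_X\times\mu_{X'}+\mu_{[X,X']}.
\end{equation}
In an $X$-invariant frame, $\mu_X=a(X)$.

\subsection{The one-loop deformation}

Let $B$ be a relatively compact ball in a special coordinate domain of a projective special K\"ahler manifold, with metric $g_B$, K\"ahler potential $K$ and periods $(z^I,F_I)$. For $n=1$ it is a point. Let $N$ be the Heisenberg group of dimension $2n+1$, with coordinates $(p^I,q_I,\varphi)$ and identity $e$. On
\[
 \M_c=\{\rho>\max(0,-2c)\}\times B\times N
\]
the one-loop deformed $c$-map metric is given by \cite{ACDM,CDS}
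\begin{equation}\label{eq:gc}
\begin{split}
 \tfrac12g^c={}&\frac{\rho+c}{\rho}g_B+\frac{\rho+2c}{4\rho^2(\rho+c)}\d\rho^2
 +\frac{\rho+c}{4\rho^2(\rho+2c)}\Big(\d\varphi+\sum(p^I\d q_I-q_I\d p^I)+c\,\d^cK\Big)^2\\
 &+\frac1{2\rho}H+\frac{2c}{\rho^2}e^K\Big|\sum(z^I\d q_I+F_I\d p^I)\Big|^2 .
\end{split}
\end{equation}
Here $H$ is a positive-definite quadratic form in $\d p,\d q$ with coefficients depending on $B$. The factor $\frac12$ accounts for our normalization.

The group $N$ acts freely by automorphisms. Write its Lie algebra as $V\oplus\R$, with Killing fields $X_v$ for $v\in V$, and $X_0=2\partial_\varphi$. They satisfy
\begin{equation}\label{eq:heis}
 [X_v,X_w]=-\langle v,w\rangle X_0,\qquad [X_0,X_v]=0
\end{equation}
for a symplectic form $\langle\cdot,\cdot\rangle$ on $V$. We abbreviate the moment maps to $\mu_v$ and $\mu_0$. From the connection forms given in \cite{CDS}, one reads off $|\mu_0|=1/\rho$.

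The dilation $(\rho,\varphi,p,q)\mapsto(t\rho,t\varphi,t^{1/2}p,t^{1/2}q)$ identifies $g^{c/t}$ with $g^c$. Thus $g^c$ near the level $\rho=t$, with the \emph{rescaled fields} $t^{1/2}X_v$ and $tX_0$, is the same as $g^{c/t}$ near the level $\rho=1$. We put $p_b=(1,b,e)$.

Fix a lattice $\Lambda\subset N$ once and for all.

\begin{defn}
A \emph{correction} is a $\Lambda$-invariant quaternionic K\"ahler structure $(g,\Q)$ on some $(\rho_1,\infty)\times B\times N$ whose difference from $(g^0,\Q^0)$ tends to zero uniformly as $\rho\to\infty$, in every $C^k$-norm defined by $g^0$. A \emph{completion} is a complete quaternionic K\"ahler manifold containing it as an open subset. For $n=1$, a \emph{completion of the quotient} is a complete quaternionic K\"ahler manifold having its quotient by $\Lambda$ as a neighbourhood of an end.
\end{defn}

Completions of the quotient are the manifolds of Theorem~\ref{thm:2}. A completion may be replaced by its universal cover, to which the action of $\Lambda$ extends by analyticity. We always make this replacement.

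\section{Metrics with Heisenberg symmetry}\label{sec:heis}

A \emph{Heisenberg structure} is a quaternionic K\"ahler manifold together with infinitesimal automorphisms $X_v,X_0$ which satisfy \eqref{eq:heis}, are pointwise linearly independent, and have $\mu_0$ nowhere zero. Choose the frame of $\Q$ so that
\[
 \mu_0=(1/\varrho,0,0),\qquad \mu_v=\big(\zeta(v)/\varrho,\,Z_2(v),\,Z_3(v)\big),\qquad \varrho>0.
\]
This defines a function $\varrho$, a $V^*$-valued function $\zeta$, and a $V^*_\C$-valued function $Z=Z_2+iZ_3$, the last one up to a phase. Define $v_2,v_3\in V$ by $\langle v_j,\cdot\rangle=Z_j$, and put
\begin{equation}\label{eq:cdef}
 h=\varrho|X_0|,\qquad y=\varrho\langle v_2,v_3\rangle,\qquad
 \cc=\varrho\,(y/2-1),\qquad P=[Z]\in\mathbb P(V_\C^*).
\end{equation}

\begin{prop}\label{prop:heis}
Every Heisenberg structure has the following properties.
\begin{enumerate}[\upshape(i)]
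\item $Z$ is nowhere zero, $\cc$ is constant, and $h^2=2(\varrho+\cc)/(\varrho+2\cc)$.
\item $P$ and $\zeta$ are constant along the gradient lines of $\varrho$. The map $P$ has rank $2n-2$. The map $\Pi=(\varrho,P,\zeta)$ has rank $4n-1$, and its fibres are locally the orbits of $X_0$.
\item The germ of the structure at a point $x$ is determined up to isomorphism by $\cc$, by $\Pi(x)$ and by the germ of the image of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X_v^\sharp=X_v-\zeta(v)X_0$, and let $S$ be the distribution of rank $2n$ spanned by these vectors. By \eqref{eq:moment},
\begin{equation}\label{eq:pairings}
\begin{aligned}
 \omega_1(X_v^\sharp,X_w^\sharp)&=(Z_2\wedge Z_3)(v,w)-\langle v,w\rangle/\varrho,&
 \omega_+(X_v^\sharp,X_w^\sharp)&=0,\\
 \omega_1(X_0,X_v^\sharp)&=0,&
 \omega_+(X_0,X_v^\sharp)&=iZ(v)/\varrho.
\end{aligned}
\end{equation}
The second identity says that $J_2S=S^\perp=J_3S$, so $J_1S=S$. The third then gives $X_0\in S^\perp$.

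Hence $J_jX_0=X^\sharp_{u_j}$ for some $u_2,u_3\in V$. The fourth identity gives $Z(u_2)=-ih^2/\varrho$ and $Z(u_3)=h^2/\varrho$. Inserting $v=u_j$ in the first, we obtain $u_j=(h^2-1)v_j$. Therefore $h\neq1$ and
\begin{equation}\label{eq:y}
 y=\frac{h^2}{h^2-1},\qquad X^\sharp_{v_2},X^\sharp_{v_3}\in\HH X_0 ,
\end{equation}
where $\HH X_0$ is the quaternionic span of $X_0$. This proves the formula for $h^2$.

Next we use the first identity in \eqref{eq:moment}. For $X_0$, it gives
\begin{equation}\label{eq:drho}
 \nabla\varrho=\varrho^2J_1X_0,\qquad a^3-ia^2=\varrho\,\omega_+(\cdot,X_0).
\end{equation}
In particular, $a^2$ and $a^3$ vanish on $S^\perp$. For $X_v$, it then gives
\begin{equation}\label{eq:dZ}
 \d\zeta|_{S^\perp}=0,\qquad DZ(v):=\d Z(v)+ia^1Z(v)=\omega_+(\cdot,X_v^\sharp).
\end{equation}
By \eqref{eq:heis}, the functions $\varrho,P,y$ are invariant under all the Killing fields, while $X_w\zeta(v)=\langle v,w\rangle$.

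Let $\xi=J_1X_0\in S^\perp$. Then $\xi\varrho=h^2$ and $DZ(\xi)=-Z/\varrho$. So $P$ and $\zeta$ are constant along $\xi$, and $\xi y=y(h^2-2)/\varrho$. By \eqref{eq:y},
\[
 \xi\cc=h^2y-h^2-y=0 .
\]
For $Y\in S^\perp$ orthogonal to $\HH X_0$, we have $Y\varrho=0$. Moreover, \eqref{eq:y} and \eqref{eq:dZ} give
\[
 Y\langle v_2,v_3\rangle=\omega_2(Y,X^\sharp_{v_3})-\omega_3(Y,X^\sharp_{v_2})=0 .
\]
These vectors, together with $\xi$ and the Killing fields, span the tangent space. This proves (i).

Let $\mathcal J$ be the complex structure on $V\cong S$ induced by $J_1$. By \eqref{eq:dZ}, $DZ$ has kernel $S$ and maps $S^\perp$ isomorphically onto the space of $\mathcal J$-linear forms on $V$. It maps the plane spanned by $X_0$ and $\xi$ onto $\C Z$. This proves (ii). It also shows that $\mathcal J$ is determined by the tangent space to the image of $P$.

For (iii), fix the phase by requiring $Z(v_*)>0$ for a suitable $v_*\in V$. The frame is then $X_0$-invariant, and $Z$ is a function of $\varrho$, $P$ and $\cc$. The splitting into $S=\ker DZ$ and $S^\perp=\ker\d\zeta$, the metric and the forms $\omega_j$ are all determined by $\Pi$ and $a^1$, through \eqref{eq:pairings} and \eqref{eq:dZ}. The same holds for $a^2,a^3$ by \eqref{eq:drho}.

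Now $\varrho a^1$ is a connection form for the local fibration $\Pi$. By \eqref{eq:structure}, its curvature is the restriction of $\varrho(\omega_1-a^2\wedge a^3)$ to $\ker a^1$, where $DZ=\d Z$. So the curvature is determined by the data in (iii). Connections with equal curvature are locally gauge equivalent. Such an equivalence preserves $g$, $\Q$ and the moment maps, and hence the Killing fields.
\end{proof}

For $g^c$ we have $\varrho=\rho$, and comparing (i) with \eqref{eq:gc} gives $\cc=c$. The map $P$ descends to an immersion of $B$. It does not depend on $c$, since it is constant along the $\rho$-lines and $g^c$ is asymptotic to $g^0$. We shrink $B$ so that it is an embedding, and fix a closed ball $B_1\subset B$. Since $X_v^\sharp\perp X_0$, the function $\zeta$ vanishes at the points $(\rho,b,e)$.

\section{The one-loop parameter of a correction}\label{sec:param}

A correction need not have any Killing fields, so we construct approximate ones. Let $e_{-5},\dots,e_5$ be the numbers with $\sum e_jf(j)=f'(0)$ for all polynomials $f$ of degree at most $10$. For an isometry $\gamma$ of small displacement, put
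\[
 Y_\gamma(x)=\exp_x^{-1}(\gamma x),\qquad X_\gamma=\sum_{j=-5}^5e_jY_{\gamma^j}.
\]

\begin{lem}\label{lem:interpolate}
Consider a coordinate ball on which $g$, $g^{-1}$, $\Q$ and all their derivatives satisfy fixed bounds. Let $\gamma,\gamma'$ be automorphisms which move its points by at most $\delta$, and suppose that $\gamma''=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ commutes with both. On a smaller ball, and in every $C^k$-norm,
\[
 X_\gamma=Y_\gamma+O(\delta^2),\qquad L_{X_\gamma}(g,\Q)=O(\delta^{11}),\qquad
 [X_\gamma,X_{\gamma'}]=-X_{\gamma''}+O(\delta^{11}).
\]
If $\gamma''=1$, then also $X_{\gamma\gamma'}=X_\gamma+X_{\gamma'}+O(\delta^{11})$.
\end{lem}

\begin{proof}
An isometry satisfies a second order equation determined by the Christoffel symbols, so $\gamma=\mathrm{id}+O(\delta)$ in every $C^k$-norm. Write $\exp U$ for the time-one flow of a vector field $U$. Starting from $U_1=\gamma-\mathrm{id}$, the iteration $U_{j+1}=U_j+\gamma-\exp U_j$ gains a factor $\delta$ at each step. It yields $U=O(\delta)$ with $\exp U=\gamma+O(\delta^{11})$. For any such $U$, Taylor's formula for $\tau\mapsto\exp_x^{-1}(\exp(\tau U)x)$ gives $X_\gamma=U+O(\delta^{11})$.

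If a tensor $T$ with bounded derivatives is $\gamma$-invariant, then
\[
 (1+\tfrac12L_U+\tfrac16L_U^2+\cdots)L_UT=O(\delta^{11}),
\]
where the series is truncated at order $11$. Since $L_U=O(\delta)$, repeated substitution gives $L_UT=O(\delta^{11})$. This applies to $g$ and $\Q$.

If $\gamma''=1$, it applies to $X_{\gamma'}$ as well. Then $\exp(X_\gamma+X_{\gamma'})=\gamma\gamma'+O(\delta^{11})$, which proves the last assertion. In general, naturality gives
\[
 \gamma_*X_{\gamma'}=X_{\gamma''\gamma'}=X_{\gamma'}+X_{\gamma''}+O(\delta^{11}).
\]
As $L_UX_{\gamma''}=O(\delta^{11})$, the same substitution yields the formula for the bracket.
\end{proof}

Choose a generator $\gamma_0$ of the centre of $\Lambda$, and elements $\gamma_1,\dots,\gamma_{2n}\in\Lambda$ which project to a basis of $V$. Suppose that $\Lambda$ acts on $M$ by automorphisms. Wherever the $\gamma_j$ have small displacement, we define vector fields $X_v,X_0$ by extending $\log\gamma_j\mapsto X_{\gamma_j}$ linearly. We then define $\varrho,\zeta,P,\cc$ and $\Pi$ by the formulas of Section~\ref{sec:heis}. These functions are $\gamma_0$-invariant.

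Fix a small $r>0$, and let $D_b$ be the $g^0$-ball of radius $r$ about $p_b$, for $b\in B_1$.

\begin{defn}
Let $|\lambda|\leq\frac14$. A point $x\in M$ is \emph{$\varepsilon$-standard of type $(t,b,\lambda)$} if there is an embedding $\psi\colon2D_b\to M$ with $\psi(p_b)=x$ such that the following hold to within $\varepsilon$ in $C^3$.
\begin{enumerate}[(i)]
\item The structure $\psi^*(g,\Q)$ agrees with $(g^\lambda,\Q^\lambda)$.
\item On $D_b$, the field $t\psi^*Y_{\gamma_0}$ agrees with the Killing field of $g^\lambda$ given by $\log\gamma_0$. For $j\geq1$, the field $t^{1/2}\psi^*Y_{\gamma_j}$ agrees with the one given by the $V$-component of $\log\gamma_j$.
\end{enumerate}
\end{defn}

Here and below, $\varepsilon$ is small compared with $r$. Constants depend only on $B$, $\Lambda$ and the choices just made.

\begin{lem}\label{lem:conserve}
Let $x$ be $\varepsilon$-standard of type $(t,b,\lambda)$, with $t$ large. On $\psi(\frac12D_b)$ we have $|\d\cc|\leq C\varrho^{-3}$. Along the gradient lines of $\varrho$, we have
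\[
 \Big|\frac{\d P}{\d\log\varrho}\Big|+\Big|\frac{\d\zeta}{\d\log\varrho}\Big|\leq C\varrho^{-3}.
\]
\end{lem}

\begin{proof}
Since $g$ is Einstein, all its derivatives are bounded in harmonic coordinates, and so are those of the parallel bundle $\Q$. Apply Lemma~\ref{lem:interpolate} with $\delta=Ct^{-1/2}$, and with $\delta=C/t$ for its first assertion about $\gamma_0$. The rescaled fields $t^{1/2}X_v$, $tX_0$ are close to those of $g^\lambda$. They preserve $(g,\Q)$ and satisfy \eqref{eq:heis} up to $O(t^{-4})$ in every $C^k$-norm. Hence \eqref{eq:moment} holds up to $O(t^{-4})$ as well.

Now repeat the proof of Proposition~\ref{prop:heis}(i),(ii). The rescaled fields are uniformly linearly independent. The quantities $|\mu_0|$, $|Z|$ and $h^2-1$ formed from them are bounded away from zero. In particular, $\omega_+|_S=O(t^{-4})$ implies that $J_2S$ and $J_3S$ are both within $O(t^{-4})$ of $S^\perp$. All subsequent identities therefore hold up to $O(t^{-4})$.

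The functions formed from the rescaled fields are $\varrho/t$, $\cc/t$, $t^{-1/2}\zeta$ and $P$. Undoing the rescaling proves the lemma.
\end{proof}

\begin{prop}\label{prop:c}
For every correction, $\cc(\rho,b,e)$ converges as $\rho\to\infty$ to a number $c$ which is independent of $b$. If the correction differs from $(g^{c'},\Q^{c'})$ by $o(\rho^{-1})$ in every $C^k$-norm, then $c=c'$.
\end{prop}

\begin{proof}
For large $t$, the dilation shows that $(t,b,e)$ is $\varepsilon$-standard of type $(t,b,0)$. The first assertion follows by integrating the bound on $\d\cc$. Under the additional hypothesis, the rescaled fields and their moment maps differ from those of $g^{c'}$ by $o(t^{-1})$. Thus $\cc/t=c'/t+o(t^{-1})$.
\end{proof}

We call $c$ the \emph{one-loop parameter} of the correction.

\section{Completions}\label{sec:complete}

We use the following results of Cheeger and Colding \cite{CC1,CC2}. Let $Y$ be a non-collapsed pointed limit of complete Einstein manifolds with bounded Einstein constants.
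\begin{enumerate}[(a)]
\item The regular set $\Reg(Y)$ is an open, dense, analytic Einstein manifold, on which the convergence is smooth. Its complement has Hausdorff codimension at least two.
\item $\Reg(Y)$ is connected, and its length metric is the metric induced from $Y$.
\item Tangent cones of $Y$ are metric cones and satisfy (a) and (b). A point is regular if one of its tangent cones has Euclidean volume.
\end{enumerate}

\begin{prop}\label{prop:continue}
Let $M_i$ be complete quaternionic K\"ahler manifolds on which $\Lambda$ acts by automorphisms, and let $t_i\to\infty$. Suppose that, on balls of fixed radius about points $x_i$, the structures and the fields rescaled by $t_i$ converge smoothly to those of $\M_\lambda$ near $p_b$. Let $Y$ be a pointed limit of $(M_i,x_i)$. Then:
\begin{enumerate}[\upshape(i)]
\item $N$ acts on $Y$, and the given identification near $p_b$ extends to an equivariant local isometry $\Phi\colon\M_\lambda\to\Reg(Y)$.
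\item $\Phi$ is injective if the centre of $N$ acts effectively.
\item $\lambda\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
On overlapping balls of bounded geometry, an isometry of small displacement has comparable displacement. By (b), the rescaled fields therefore converge to Killing fields $X_v,X_0$ on all of $\Reg(Y)$. Suitable powers of the $\gamma_j$ subconverge to isometries of $Y$ which extend their flows. So these fields are complete and generate an action of $N$.

To prove (i), it suffices to show that whenever a continuation of $\Phi$ is defined on a small open ball, it extends across every boundary point $q$. Continuation along paths and the simple connectedness of $\M_\lambda$ then give the result. Since $\Phi$ is Lipschitz, it has a limit $w$ at $q$. By analyticity, we need only show that $w$ is regular.

Let $\mathcal C$ be a tangent cone at $w$. Blowing up $\Phi$ at $q$ gives a local isometry from a Euclidean half-space to $\Reg(\mathcal C)$. On its image, the normalized blow-ups of the $X_v$ converge to parallel vector fields. Killing fields are determined along paths by a linear differential equation. Hence these fields converge on all of $\Reg(\mathcal C)$, and the limits are parallel by analyticity. By \eqref{eq:moment}, the moment maps $\mu_0,\mu_v$ converge to parallel sections of $\Q$ on $\Reg(\mathcal C)$.

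At $q$, these moment maps span $\Q$, and the $X_v$ span the tangent space over the quaternions. Both facts follow from \eqref{eq:y} and $S^\perp=J_2S$. Thus $\Reg(\mathcal C)$ carries a parallel orthonormal frame $E_1,\dots,E_{4n}$.

Let $E$ be the position vector field of the cone, so that $\nabla E=\mathrm{id}$. The functions $g(E,E_j)$ define a local isometry $f\colon\Reg(\mathcal C)\to\R^{4n}$ with $|f|=|E|$. By (b), it extends to a proper Lipschitz map on $\mathcal C$. The image of the singular set is closed and has codimension at least two. Over its connected complement, $f$ is a covering with at least one sheet. So $\mathcal C$ has Euclidean volume, and $w$ is regular by (c). This proves (i).

The map $\Phi$ preserves $\Pi$. Two points with the same image therefore differ by a central element of $N$. This element fixes a point of $\Reg(Y)$ together with all the $X_v$ and the moment maps there. So it acts trivially on the tangent space, and hence on $Y$. This proves (ii).

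For (iii), suppose that $\lambda<0$. By \eqref{eq:gc}, the $\rho$-line from $p_b$ to $\rho=-2\lambda$ has finite length $L$. Along it, $\zeta=0$ and the plane spanned by $v_2,v_3$ is constant. Fix $v\neq0$ in this plane. By \eqref{eq:pairings} and \eqref{eq:y},
\[
 |X_v|=|Z(v)|/h .
\]
As $\rho\to-2\lambda$, we have $h\to\infty$, while $Z$ stays bounded because $P$ is constant and $y\to1$. So $|X_v|\to0$.

We may travel down the line, along the orbit of $X_v$, and back up. It follows that all the points $\exp(jX_v)\Phi(p_b)$, $j\in\mathbb Z$, lie within distance $2L$ of $\Phi(p_b)$. On the other hand, $\exp(jX_v)$ adds $j\langle\cdot,v\rangle$ to the function $\zeta$. Hence the translates of a small ball about $\Phi(p_b)$ are pairwise disjoint. This is impossible, because bounded subsets of $Y$ are totally bounded.
\end{proof}

We can now show that completeness forces a correction to be uniformly small.

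\begin{thm}\label{thm:uniform}
For every small $\varepsilon>0$ there is a $t_0=t_0(B,\Lambda,\varepsilon)$ with the following property. Let $M$ be a completion of a correction with one-loop parameter $c$. Then, for all $b\in B_1$ and $t\geq\max(t_0,8|c|)$, there is an $\varepsilon$-standard point of type $(t,b,c/t)$ in $M$.
\end{thm}

\begin{proof}
Suppose that this fails for completions $M_i$, with parameters $c_i$, at levels $s_i\geq\max(i,8|c_i|)$.

Choose $T_i>s_i$ very large, depending on the $i$-th correction. By the implicit function theorem, there are points $x_b(T_i)$ near $(T_i,b,e)$, depending continuously on $b\in B_1$, at which
\[
 \varrho=T_i,\qquad\zeta=0,\qquad |P-P(b)|+|\cc-c_i|\leq1/i .
\]
Let $x_b(t)$ be the gradient line of $\varrho$ through this point, parametrized by $\varrho=t$. Call a level $t$ \emph{good} if, for every $b\in B_1$, the point $x_b(t)$ exists and is $\varepsilon$-standard of type $(t,b,c_i/t)$. We may take $T_i$ so large that all levels in $[T_i,iT_i]$ are good.

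Let $t_i\geq s_i$ be the smallest number of the form $2^{-j}T_i$, $j\geq0$, such that all levels in $[t_i,T_i]$ are good. Then some level in $[t_i/2,t_i]$ fails to be good, say on the line labelled by $b_i$. After passing to a subsequence, $b_i\to b_\infty$ and $c_i/t_i\to\lambda\in[-\frac18,\frac18]$. By Lemma~\ref{lem:conserve}, at the points $x_b(t_i)$ we have
\begin{equation}\label{eq:transport}
 |P-P(b)|+|\zeta|+|\cc-c_i|\leq Ct_i^{-3}+1/i .
\end{equation}

Let $\psi_i$ be the standard chart at $x_i=x_{b_i}(t_i)$. By elliptic regularity and Lemma~\ref{lem:interpolate}, the structures and rescaled fields subconverge on $\psi_i(\frac12D_{b_i})$ to a Heisenberg structure. It has $\cc=\lambda$, and $\Pi=(1,P(b_\infty),0)$ at the base point.

We next determine the image of its map $P$. Consider a point of $\psi_i(\frac12D_{b_i})$ at which the rescaled map $\Pi$ is close to its value at $x_i$. By Proposition~\ref{prop:heis}(ii) for the model, this point is close to the $X_0$-orbit of $x_i$. So a power of $\gamma_0$ moves it into $\psi_i(\frac14D_{b_i})$. Since $\Pi$ is $\gamma_0$-invariant, \eqref{eq:transport} and continuity in $b$ give
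\[
 x_b(t_i)\in\langle\gamma_0\rangle\,\psi_i(\tfrac14D_{b_i})
\]
for all $b\in B_1$ in a fixed neighbourhood of $b_\infty$. Thus the image of the limiting map $P$ contains $P(b)$ for all these $b$. That image and $P(B)$ are analytic submanifolds of the same dimension, so their germs at $P(b_\infty)$ agree. By Proposition~\ref{prop:heis}(iii), the limit is isomorphic to $\M_\lambda$ near $p_{b_\infty}$.

Proposition~\ref{prop:continue} now applies. For each fixed $k\geq1$, the points $x_{b_i}(kt_i)$ converge to $\Phi(k,b_\infty,e)$ and are standard. Since their charts are embeddings, $\exp(\tau X_0)$ acts non-trivially on $Y$ for $0<|\tau|\leq kr/10$. So the centre acts effectively, and $\Phi$ is an embedding.

The structures, the rescaled fields and the gradient lines therefore converge smoothly on every compact subset of $\M_\lambda$. For large $i$, the points $x_{b_i}(t)$ with $t\in[t_i/2,t_i]$ consequently exist and are $\varepsilon$-standard of the required type. This contradicts the choice of $b_i$.
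\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that there are completions $M_i$ with $c_i\to-\infty$. By Theorem~\ref{thm:uniform}, they contain $\varepsilon_i$-standard points of type $(8|c_i|,b,-\frac18)$, with $\varepsilon_i\to0$. This contradicts Proposition~\ref{prop:continue}(iii).
\end{proof}

\section{Four-dimensional cusps}\label{sec:four}

From now on $n=1$. Completeness entered the preceding proofs only through Proposition~\ref{prop:continue}. We need a substitute for it that applies to completions of the quotient. The difficulty is that the manifolds now collapse, and the loops in the cusp might become contractible nearby.

\subsection{Two consequences of the structure equation}

For $\kappa\geq1$, let $F_\kappa\to M$ be the bundle of frames of $\Q$, with the metric $g+\kappa^2\sum(a^j)^2$. The curvature $\omega$ of its connection is parallel. By O'Neill's formulas, $F_\kappa$ has Ricci curvature bounded by $C\kappa^2$ and curvature bounded by $C(|\Rm_g|+\kappa^2)$.

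The next lemma adapts the obstruction of \cite{Biq,Fine} to a situation in which $M$ itself may be collapsed.

\begin{lem}\label{lem:KK}
For every $v>0$ there is a constant $C(v)$ with the following property. Let $s\leq1/\kappa$, and suppose that a ball of radius $s$ in $F_\kappa$ is relatively compact and has volume at least $vs^7$. Then $|\Rm_g|\leq C(v)s^{-2}$ at the projection of its centre.
\end{lem}

\begin{proof}
Otherwise, rescale a sequence of counterexamples at points of almost maximal curvature, at scales $s_i$ with $s_i\kappa_i\to0$. By the Bishop--Gromov inequality, the bundles converge smoothly to a complete Ricci-flat manifold of Euclidean volume growth. The vertical unit Killing fields become parallel. So the universal cover of the limit is $\R^3\times W$, where $W$ is a non-flat hyper-K\"ahler four-manifold of Euclidean volume growth. Its K\"ahler forms are the limits of $s_i^{-2}\omega_j$.

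By \cite{CN} and \cite{BKN}, $W$ is an ALE space. By Kronheimer's classification \cite{Kro}, it contains a two-sphere over which one of the K\"ahler forms, say the first, has non-zero integral. Transplant this sphere to the $i$-th frame bundle. Its area is $O(s_i^2)$ and it is asymptotically horizontal. By \eqref{eq:structure},
\[
 \int\omega_1=\int a^2\wedge a^3=o(s_i^2).
\]
This is a contradiction.
\end{proof}

\begin{lem}\label{lem:volume}
If a completion of the quotient has only one end, then its volume is at least $2\pi^2/3$.
\end{lem}

\begin{proof}
The first Pontryagin form of $\Q$ is $\frac1{4\pi^2}\sum\omega_j\wedge\omega_j=\frac3{2\pi^2}\,\mathrm{dvol}$. Over the end, $\Q$ has a frame asymptotic to an $N$-invariant one, whose connection forms and their derivatives are bounded. The volumes of the cross-sections tend to zero, and so do the Chern--Simons boundary terms. Thus $\frac3{2\pi^2}\Vol(M)$ is a relative Pontryagin number, hence a positive integer.
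\end{proof}

\subsection{Continuation of the cusp}

By a \emph{collar} we mean an open neighbourhood of the given end which is diffeomorphic to $(0,\infty)\times\Lambda\backslash N$, compatibly with that end. Its universal cover carries an action of $\Lambda$.

We will use the following theorem of Colding and Naber \cite[Thm.~1.1 and Lemma~3.1]{CoN}. Let $\sigma\colon[-1,1]\to M$ be a unit speed minimizing geodesic in a complete four-manifold with $\mathrm{Ric}\geq-3$. There are constants $C,\alpha>0$ such that, for $\tau,\tau'\in[-\frac12,\frac12]$ and all small $s$,
\begin{equation}\label{eq:CN}
 d_{GH}\big(B_s(\sigma(\tau)),B_s(\sigma(\tau'))\big)\leq Cs|\tau-\tau'|^\alpha,\qquad
 \Vol B_s(\sigma(\tau))\leq C\Vol B_s(\sigma(\tau')).
\end{equation}

\begin{prop}\label{prop:continue4}
Let $M_i$ be completions of quotients, with collars $U_i$ of uniformly bounded curvature and with $\Vol(U_i)\to0$. Let $t_i\to\infty$. Suppose that the universal covers of the $U_i$, with the fields rescaled by $t_i$, converge near suitable base points to $\M_\lambda$ near $p_b$. Then $\lambda\geq0$. Moreover, after passing to a subsequence and to larger collars, the convergence holds on every compact subset of $\M_\lambda$.
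\end{prop}

\begin{proof}
Let $X$ be a pointed Gromov--Hausdorff limit of the $M_i$. The $\Lambda$-orbits become dense in the $N$-orbits, so $X$ is an interval near its base point. By \cite[Thm.~1.1]{Chen}, $X$ is a one-dimensional manifold, possibly with boundary. It is unbounded in the direction of the end. If it were a half-line, then $M_i$ would have only one end and its volume would tend to zero, contrary to Lemma~\ref{lem:volume}. Hence $X=\R$, with the end in the negative direction.

Let $I=(-\infty,a)$ be the largest interval over which the curvature of the $M_i$ is locally uniformly bounded. By the fibration theorem \cite{Fuk,CFG}, $M_i$ fibres over compact subintervals of $I$, with fibre $\Lambda\backslash N$. The universal covers of these regions converge together with the rescaled fields. By analyticity, the limit is the part of $\M_\lambda$ above some level $\rho_a$.

It suffices to prove that $a=\infty$. In that case the $\rho$-lines have infinite length as $\rho$ decreases to $\rho_a$, which forces $\lambda\geq0$ and $\rho_a=0$.

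Suppose that $a<\infty$, and choose minimizing geodesics $\sigma_i$ converging to $[a-1,a+1]$, with the corresponding parametrization. Over $I$, the normalized volume measures converge to a measure whose density is proportional to the volume of the orbits in \eqref{eq:gc}, namely to
\[
 \rho^{-3}\sqrt{(\rho+\lambda)(\rho+2\lambda)} .
\]
By \eqref{eq:CN}, this density is bounded away from zero near $a$. So $\rho_a>\max(0,-2\lambda)$, and the model is regular at the level $\rho_a$.

\emph{Step 1: curvature bounds at a small scale.}
Put $\delta=t_i^{-1/2}$, and let $\eta>0$ be small. Rescaled by $\delta^{-1}$ at $\sigma_i(a-\eta)$, the manifolds converge to $\R\times T^2$, with curvature tending to zero. The collapsed circle represents $\gamma_0$. Its length and the rotation angle of its holonomy on $\Q$ are both comparable to $\delta^2$. The flat torus and the constants of comparison stay in compact sets as $\eta\to0$. Fix $R$ much larger than the diameter of the torus.

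Let $\tau_i\leq a+\eta$ be maximal such that
\begin{equation}\label{eq:smallscale}
 |\Rm|\leq\delta^{-2}\quad\text{on }B_{R\delta}(\sigma_i(\tau))\text{ for all }\tau\in[a-\eta,\tau_i].
\end{equation}
By \eqref{eq:CN}, these balls are close, at scale $\delta$, to balls in $\R\times T^2$, and their volumes are comparable to $\delta^5$. If $\eta$ is small, the fibration theorem makes them circle bundles. The fibres have length comparable to $\delta^2$, with constants independent of $\eta$.

The curvature of $\Q$ is bounded. So the holonomy angle $\theta$ of the geodesic loop representing the fibre at $\sigma_i(\tau)$ satisfies $|\d\theta/\d\tau|\leq C\delta^2$. After decreasing $\eta$, we conclude that $\theta$ is still comparable to $\delta^2$ at $\tau_i$.

Now take $\kappa=\delta^{-1}$. Over a ball of radius comparable to $\delta$ about $\sigma_i(\tau_i)$, the bundle $F_\kappa$ is the quotient of a non-collapsed local cover by the powers of the fibre loop. The $k$-th power moves base points by about $|k|\delta^2$, so only powers with $|k|\leq C/\delta$ occur. It rotates the frames through the angle $|k|\theta=O(\delta)$, which has length $\kappa|k|\theta\geq\delta/C$ in $F_\kappa$. Thus $F_\kappa$ is non-collapsed at scale $\delta$ over $\sigma_i(\tau_i)$.

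By the Bishop--Gromov inequality in $F_\kappa$ and Lemma~\ref{lem:KK}, we obtain $|\Rm|\leq C\delta^{-2}$ on $B_{3R\delta}(\sigma_i(\tau_i))$. At scale $\delta$, the geodesic $\sigma_i$ becomes a line, so every rescaled limit splits isometrically. The limits of the local covers are then Ricci-flat four-manifolds with a parallel vector field, and are therefore flat. Hence $|\Rm|=o(\delta^{-2})$ on $B_{2R\delta}(\sigma_i(\tau_i))$. By maximality, $\tau_i=a+\eta$ for large $i$.

\emph{Step 2: curvature bounds at unit scale.}
The balls in \eqref{eq:smallscale} contain entire cross-sections of the neck. By the splitting just described, the distance function from $\sigma_i(a-1)$ has no critical points on that neck. So the part of $M_i$ over $(a-\eta,a+\eta)$ is the product of an interval with $\Lambda\backslash N$.

Its universal cover is non-collapsed over $a-\eta/2$, where it converges to the model. By the Bishop--Gromov inequality, it is non-collapsed over a neighbourhood of $a$, and so is its frame bundle $F_1$. Lemma~\ref{lem:KK} now bounds the curvature of $M_i$ uniformly over a neighbourhood of $a$. This contradicts the maximality of $I$.
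\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We repeat the proof of Theorem~\ref{thm:uniform} in the universal covers of collars. Since $B$ is a point, there is only one gradient line to follow. We call a level $t$ good if the standard charts along this line, from level $t$ up to $T_i$, all lie in the universal cover of a single collar.

The part of the collar between the levels $t$ and $2t$ has bounded curvature and volume $O(t^{-2})$. After cutting the collar just below the level $t_i$, the hypotheses of Proposition~\ref{prop:continue4} on curvature and volume therefore hold. Estimate \eqref{eq:transport} and Proposition~\ref{prop:heis}(iii) identify the local limit with $\M_\lambda$ as before. Proposition~\ref{prop:continue4} then shows that all levels in $[t_i/2,t_i]$ are good, which is the required contradiction. Thus Theorem~\ref{thm:uniform} holds in the universal cover of a collar.

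If there were completions of quotients with $c_i\to-\infty$, the levels $8|c_i|$ would now give a sequence as in Proposition~\ref{prop:continue4} with $\lambda=-\frac18$. This is impossible.
\end{proof}

\end{document}
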